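\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title[Spectral stability of detonation waves]{Spectral stability of detonation waves in Majda's model for reacting flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By an invariant-cone argument and a weighted energy identity, we prove spectral stability of viscous detonations in Majda's model under explicit conditions. The stability index of Lyng and Zumbrun shows that the number of unstable eigenvalues is even; under our conditions this number is zero. The results include weak, strong and Chapman--Jouguet waves, as well as degenerate profiles for which the index is not defined. They require no bound on the derivative of the ignition function. For weak detonations with nondecreasing ignition function, the condition is that a dimensionless reaction rate be at most $2/3$, and this constant cannot be raised above $8$. For the Majda--Rosales model no size condition is needed. With a nondecreasing ignition function, every monotone detonation is spectrally stable, and so is every spiked detonation for which the ignition function is constant above the burned state.
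\end{abstract}

\maketitle

\section{Introduction}

With viscosity normalized to one, Majda's model \cite{M} for one-step combustion is
\begin{equation}\label{majda}
u_t+f(u)_x=u_{xx}+kq\varphi(u)z,\qquad z_t=-k\varphi(u)z .
\end{equation}
The scalar $u$ stands for the state of the gas, and $z$ is the fraction of unburned fuel. The constants $k>0$ and $q>0$ are the reaction rate and heat release, and $\varphi$ is an ignition function. The weakly nonlinear asymptotics of \cite{RM} lead to the related Majda--Rosales model
\begin{equation}\label{mr}
u_t+f(u)_x=u_{xx}+kq\varphi(u)z,\qquad z_x=k\varphi(u)z .
\end{equation}
Both systems have detonation waves, which travel with some speed $s$ and join a burned state $(u_-,0)$ to an unburned state $(u_+,1)$.

Lyng and Zumbrun \cite{LZ} constructed an Evans function $D(\lambda)$ for \eqref{majda}. They proved that the index $\Gamma=\operatorname{sgn}D'(0)D(+\infty)$ is positive for every weak or strong detonation with exponentially decaying profile. Unstable eigenvalues are therefore even in number, and the question left open is when there are none.

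For strong detonations, stability is known in two limits: small heat release \cite{LYi,LLT,LRTZ}, and small $k$, the ZND limit \cite{RV}. The second was reduced in \cite{Z} to an inviscid problem. That problem was solved in \cite{JY} for a step ignition function, and in \cite{JYZ} under an upper bound on $\varphi'/\varphi$. For weak detonations of \eqref{majda} we know of no analytical proof of stability; see the survey in \cite{HHLZ}. When species diffusion is added, the Evans condition implies nonlinear stability \cite{LRTZ}, and it has been checked numerically for strong \cite{HLZ} and weak \cite{HHLZ} waves. For \eqref{mr}, nonlinear stability has been proved for certain strong detonations \cite{Li}, for weak detonations of small amplitude \cite{Sz}, and for weak detonations with large $k$ \cite{LY}.

The aim of this paper is to exclude unstable eigenvalues on explicit parameter regions, without passing to any limit. We prove three results, stated precisely in Section 2.

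First, a weak detonation of \eqref{majda} with nondecreasing $\varphi$ is spectrally stable whenever
\[
\frac{k\varphi(u_-)}{s^2}\le\frac23\Big(1-\frac{q}{u_--u_+}\Big).
\]
A similar condition applies to arbitrary $\varphi$. Second, for detonations of every type we give a criterion in terms of the slope $d\bar z/d\bar u$ of the orbit in the phase plane. Third, for \eqref{mr} we obtain stability for all amplitudes, heat releases, reaction rates and convex fluxes. The last two results assume that $\varphi$ is nondecreasing and, if the profile has a spike, constant near the spike.

Several of our tools are standard. Division by the derivative of the profile comes from the scalar theory (compare \cite{Sat}). The integrated variable is the one used in \cite{HLZ,HHLZ}, and invariant regions for Riccati flows are familiar from Evans function theory \cite{GZ}. The new ingredients are the cone of Section 5, the adjoint estimate of Section 6, and the identity of Section 7. None of them involves the size of $\varphi'$.

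\head{Discussion and open problems.}
One cannot expect all detonations of \eqref{majda} to be stable. At $f\equiv0$ the model describes gasless combustion, where fronts with stepwise kinetics lose stability when $k/s^2$ exceeds $6$; see \cite{BGKS,BLZ}. In Section 8 we adapt that computation to convex fluxes. It shows that the constant $2/3$ above cannot be replaced by any number larger than $8$.

We have not found the best constant. Nor do we know whether the factor $1-q/(u_--u_+)$, which vanishes in the gasless limit, can be dropped. Arrhenius-type ignition functions are admissible for monotone profiles, but not for spiked ones. All results here are spectral, and we treat neither nonlinear stability nor species diffusion.

\head{Plan of the paper.}
Section 2 contains the definitions and theorems. Sections 3 and 4 collect facts about profiles and the eigenvalue equations. We construct the invariant cone in Section 5 and apply it in Section 6. Section 7 treats weak detonations by the energy identity, and Section 8 gives the unstable example.

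\section{The Majda model}

We treat the two models together, setting $\eps=1$ for \eqref{majda} and $\eps=0$ for \eqref{mr}. Assume that $f\in C^2$ with $f''>0$, and that $f'>0$ if $\eps=1$. Assume that $\varphi\in C^1$ is nonnegative and vanishes for $u\le u_i$. A \emph{detonation} is a traveling wave $(\bar u,\bar z)(x-st)$, with $s>0$ if $\eps=1$, such that
\[
(\bar u,\bar z)(-\infty)=(u_-,0),\quad(\bar u,\bar z)(+\infty)=(u_+,1),\qquad u_+\le u_i<u_-,\quad\varphi(u_-)>0 .
\]
No rate of convergence is assumed. In particular, the degenerate profiles with $u_+=u_i$ found in \cite{LZ} are allowed.

\head{Types of waves.}
A detonation is \emph{weak}, \emph{Chapman--Jouguet} or \emph{strong} according as $f'(u_-)$ is less than, equal to, or greater than $s$. We call it \emph{monotone} if $\bar u'<0$ everywhere, and \emph{spiked} otherwise. Weak detonations are monotone (Lemma \ref{shape}). The \emph{front} of the wave is the set
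\[
\mathcal F=\{x:\bar u(x)\le u_-\}.
\]
On $\mathcal F$ we have $\bar u'<0$, and we define
\[
\beta=q\,|\bar z'/\bar u'| .
\]
For \eqref{majda} we also put $M=ks^{-2}\max_{[u_+,u_-]}\varphi$.

\head{Spectral stability.}
We call a detonation \emph{spectrally stable} if the linearized equations have no nontrivial solution $e^{\lambda t}(u,z)(x-st)$ with $\re\lambda\ge0$, $\lambda\ne0$, and $(u,u',z)$ decaying exponentially at both infinities.

For \eqref{majda}, the limiting eigenvalue systems are hyperbolic with the same splitting when $\re\lambda>0$; see Section 4. A spectrally stable wave therefore has no $L^2$ spectrum in that half-plane. For the waves treated in \cite{LZ}, spectral stability says that $D(\lambda)\neq0$ for $\re\lambda\ge0$, $\lambda\ne0$. Since $D'(0)\ne0$ by \cite[Sections 6--7]{LZ}, the only zero of $D$ in $\re\lambda\ge0$ is then the simple one at the origin.

\begin{theorem}\label{weak}
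Consider a weak detonation, or a monotone Chapman--Jouguet detonation, of \eqref{majda}, with
\begin{equation}\label{W}
M\le\frac23\Big(1-\frac q{u_--u_+}\Big).
\end{equation}
If $\varphi$ is nondecreasing on $[u_+,u_-]$, or if $M\le1-f'(u_-)/s$, then the wave is spectrally stable.
\end{theorem}

The next two theorems use the following hypothesis on the ignition function.

\medskip
\noindent(I)\quad\emph{$\varphi$ is nondecreasing on $[u_+,u_-]$. If the profile is spiked, $\varphi$ is also constant on $[u_--\eps q,\max\bar u]$.}

\begin{theorem}\label{all}
A detonation of \eqref{majda} of any type is spectrally stable if it satisfies {\rm(I)} and
\begin{equation}\label{H}
\beta\le\frac25,\qquad2\beta+\Big|1-\frac{f'(\bar u)}s\Big|\le1\qquad\text{on }\mathcal F.
\end{equation}
Under {\rm(I)}, condition \eqref{H} holds whenever
\begin{equation}\label{Hexp}
5M+6\max_{[u_i,u_-]}|1-f'/s|\le2 .
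\end{equation}
\end{theorem}

\begin{theorem}\label{MR}
Every detonation of \eqref{mr} that satisfies {\rm(I)} is spectrally stable. In particular, if $\varphi$ is nondecreasing, all weak detonations of \eqref{mr} are spectrally stable.
\end{theorem}

\begin{remark}
The right side of \eqref{W} is positive, by \eqref{RH} below. So Theorem \ref{weak} applies to every weak detonation once $k$ is small, the other parameters being fixed. It was asked in \cite[Section 8]{LZ} whether the degenerate weak detonations that occur for small $k$ might be unstable. We conclude that they have no unstable spectrum.
\end{remark}

\section{Structure of profiles}

For \eqref{majda}, the scaling $(x,t)\to(sx,s^2t)$ replaces $f$ by $f/s$ and $k$ by $k/s^2$, and leaves $\beta$ and $M$ unchanged. \emph{From now on we take $s=1$ when $\eps=1$.} Along a profile, set
\[
m=-\bar u',\quad h=u_--\bar u,\quad Z=q\bar z,\quad K=k\varphi(\bar u),\quad K_u=k\varphi'(\bar u),
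\]
\[
c=s-f'(\bar u),\qquad\hat c=s-\frac{f(u_-)-f(\bar u)}{u_--\bar u},
\]
with $\hat c=c$ where $h=0$. Subscripts $\pm$ denote limits as $x\to\pm\infty$. For both models the traveling-wave equations are
\begin{equation}\label{prof}
h'=m=Z-\hat ch,\qquad Z'=KZ,\qquad\text{whence}\qquad m'=-cm+KZ .
\end{equation}
We have $Z>0$ and $\beta=KZ/m$. Letting $x\to+\infty$ gives $\hat c_+=q/(u_--u_+)>0$, so $c_+>0$ by convexity. For $\eps=1$,
\begin{equation}\label{RH}
1-\frac q{u_--u_+}=\frac{f(u_-)-f(u_+)}{u_--u_+}>0 .
\end{equation}

\begin{lemma}\label{shape}
If the profile is spiked, then $c_-\le0$, and there is $x_-$ such that $\bar u>u_-$ for $x<x_-$, $\mathcal F=[x_-,\infty)$, and $m>0$ on $\mathcal F$. If the profile is monotone, then $\mathcal F=\mathbb R$ and $\beta$ is bounded near $x=-\infty$.
\end{lemma}

\begin{proof}
A point with $m=K=0$ would be an equilibrium of \eqref{prof}, which the orbit cannot reach. Hence $m'=KZ>0$ at any zero of $m$, and there is at most one zero. Since $u_->u_+$, either $m>0$ everywhere or $m$ changes sign once, from negative to positive. This gives the description of $\mathcal F$.

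Next, $(me^{\int_0^xc})'=KZe^{\int_0^xc}\geq0$, with strict inequality near $-\infty$. If $c_->0$, then $me^{\int_0^xc}\to0$ at $-\infty$, so $m>0$. Finally, if $m>0$, integrating the same identity over $[x-1,x]$ gives $m(x)\ge\delta Z(x)$ near $-\infty$ for some $\delta>0$.
\end{proof}

\begin{lemma}\label{slope}
If $\varphi$ is nondecreasing on $[u_+,u_-]$, then $\beta\le K+\max(c,0)$ on $\mathcal F$. Consequently \eqref{Hexp} implies \eqref{H}.
\end{lemma}

\begin{proof}
The ratio $n=Z/m$ satisfies $n'=n(K+c-Kn)$. Suppose that at some $\xi\in\mathcal F$ we have $K>0$ and $n>n_0:=1+\max(c(\xi),0)/K(\xi)$. On $\mathcal F$, $K$ is nonincreasing and $c$ is increasing. So for $x\le\xi$ in $\mathcal F$ we have $n>n_0$ and $n'\le-K(\xi)n(n-n_0)$. In the spiked case this contradicts $n(x_-)=1$. In the monotone case it makes $n$ blow up at a finite $x$. This proves the bound.

Let $\delta$ be the maximum in \eqref{Hexp}. Where $\bar u\ge u_i$ on $\mathcal F$, we get $\beta\le M+\delta\le2/5$ and $2\beta+|c|\le2M+3\delta\le1$. Where $\bar u<u_i$, we have $\beta=0$ and $-\delta\le c<1$.
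\end{proof}

\begin{lemma}\label{wprof}
Let $\eps=1$, let the profile be monotone, and let $c_-\ge0$. Then $m\le Z$, $m\le Mh$, and $h/Z$ is bounded near $-\infty$. If $\varphi$ is nondecreasing on $[u_+,u_-]$, then also $Kh\le Z$.
\end{lemma}

\begin{proof}
Convexity gives $c\ge\hat c\ge c_-\geq0$, so $m\le Z$. The statements about $h/Z$ follow by comparing $h=\int_{-\infty}^xm$ with $Z=\int_{-\infty}^xKZ$. The ratio $\kappa=m/h$ satisfies
\[
\kappa'=-c\kappa+K(\kappa+\hat c)-\kappa^2\le(M-\kappa)(\kappa+\hat c).
\]
If $\kappa>M$ at some point, then $\kappa$ blows up at a finite point to the left of it, which is impossible.
\end{proof}

\section{The eigenvalue equations}

Fix $\lambda=\gamma+i\tau\ne0$ with $\gamma\ge0$. By conjugation we may assume $\tau\ge0$. A star denotes the complex conjugate. We use the variable $y=-x$, which runs from the unburned to the burned side, and write a dot for $d/dy$. Thus
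\[
\dot m=(c-\beta)m,\qquad\dot Z=-KZ,\qquad\dot K=K_um .
\]
Given a solution $(u,z)$ of the eigenvalue equations, put $v=-qz$ and $w=(\dot u-cu+v)/\lambda$. Then $U=(u,w,v)$ satisfies
\begin{equation}\label{sys}
\dot u=cu+\lambda w-v,\qquad\dot w=u-\eps v,\qquad\dot v=K_uZu-(\eps\lambda+K)v .
\end{equation}

\head{Behavior at infinity.}
Since $K_uZ\to0$ at both ends, the limiting coefficient matrices have the eigenvalues $\mu_\pm$, $-\nu_\pm$ and $-(\eps\lambda+K_\pm)$, where
\[
\mu_\pm=\tfrac12\Big(c_\pm+\sqrt{c_\pm^2+4\lambda}\Big),\qquad\nu_\pm=\mu_\pm-c_\pm=\lambda/\mu_\pm .
\]
Here $\re\mu_\pm>\max(c_\pm,0)$ and $\re\nu_\pm>0$. The eigenvectors for $\mu_\pm$ and $-\nu_\pm$ are $(1,1/\mu_\pm,0)$ and $(1,-1/\nu_\pm,0)$.

We use the following form of Perron's theorem \cite[Chapter X, Section 11]{Ha}. Suppose the continuous coefficient matrix of a linear system converges as $y\to+\infty$, or as $y\to-\infty$. Then for every nonzero solution, $y^{-1}\log|U|$ converges to the real part of an eigenvalue of the limiting matrix. Moreover, $U/|U|$ approaches the sum of the generalized eigenspaces of the eigenvalues with that real part. This gives the next lemma at once.

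\begin{lemma}\label{asy}
Let $U\neq0$ solve \eqref{sys}.
\begin{enumerate}
\item[(a)] If $U$ decays exponentially as $y\to-\infty$, then in that limit $w/u\to1/\mu_+$, $v/u\to0$ and $y^{-1}\log|u|\to\re\mu_+$.
\item[(b)] If $U\to0$ as $y\to+\infty$ and $\lim y^{-1}\log|U|>-K_-$, then $w/u\to-1/\nu_-$.
\end{enumerate}
\end{lemma}

\head{Removing $\varphi'$.}
On $\mathcal F$ define
\[
p=u/m,\qquad\zeta=\beta u-v,\qquad\eta=\zeta/Z,\qquad\Psi=\lambda w+\zeta .
\]
Then $v/Z=Kp-\eta$, and \eqref{sys} gives $(v/Z)^{\textstyle\cdot}=\dot Kp-\eps\lambda v/Z$. It follows that
\begin{equation}\label{good}
\begin{aligned}
m\dot p&=\Psi,&\dot\eta&=K\dot p+\eps\lambda(Kp-\eta),\\
\dot u&=(c-\beta)u+\Psi,\qquad&\dot\zeta&=\beta\Psi-K\zeta+\eps\lambda(\beta u-\zeta),\\
\dot\Psi&=\lambda u+\beta\Psi-K\zeta .
\end{aligned}
\end{equation}
The coefficient $K_u$ no longer appears. Consider the two real quantities
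\[
A=\re(\lambda u\Psi^*),\qquad\Delta=|\Psi|^2-|\zeta|^2=|\lambda w|^2+2\re(\lambda w\zeta^*).
\]
Differentiating by \eqref{good} and using $\Psi-\zeta=\lambda w$, we obtain
\begin{align}
\dot A&=(c-K)A+\gamma|\Psi|^2+|\lambda|^2\big(|u|^2+K\re(uw^*)\big),\label{A}\\
\dot\Delta&=(\beta-K)\Delta+2(1-\eps\beta)A+2\eps\gamma|\zeta|^2+|\lambda|^2\big((K+\beta)|w|^2+2\eps\beta\re(uw^*)\big).\label{D}
\end{align}

Where $u\ne0$, put
\[
X=w/u,\qquad V=v/u,\qquad Y=\zeta/u=\beta-V,\qquad P=\dot p/p=\lambda X+Y .
\]
Then
\begin{equation}\label{X}
\dot X=1-\eps V-cX-\lambda X^2+VX .
\end{equation}
If $U$ is as in Lemma \ref{asy}(a), then $X\to1/\mu_+$, $\lambda X\to\nu_+$ and $Y=\beta+o(1)$ as $y\to-\infty$. Since $\beta\ge0$, for all sufficiently negative $y$ we have
\begin{equation}\label{cone}
u\ne0,\quad\re X>0,\quad\re(\lambda X)>0,\quad\re P>0,\quad A>0,\quad\Delta>0 .
\end{equation}

\section{An invariant cone}

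\begin{proposition}\label{inv}
Let $\varphi$ be nondecreasing on $[u_+,u_-]$, and assume \eqref{H} if $\eps=1$. Let $U\ne0$ solve \eqref{sys} and decay exponentially as $y\to-\infty$. Then \eqref{cone} holds throughout $\mathcal F$, and so does $|V|\le\beta$.
\end{proposition}

\begin{proof}
Put $b=\sqrt2-1>2/5$. Say that we are in \emph{case B} if $\eps=1$ and $\gamma<b|\lambda|$; then $\gamma\le\tau/2$. In case B we define $r\in(0,1)$ by $|\lambda|r^2=b(1-r)$, and we add to \eqref{cone} the condition
\begin{equation}\label{bar}
\re X-\im X>r .
\end{equation}
This too holds near $y=-\infty$. Indeed, the limit $X=1/\mu_+$ lies in the closed fourth quadrant and solves $1=c_+X+\lambda X^2$. If it violated \eqref{bar}, we would have $|X|\le r$, and so $1\le r+b(1-r)$, which is false.

Suppose that one of the conditions fails in $\mathcal F$, and let $y_0$ be the first point of failure. We show that all of them hold at $y_0$.

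\smallskip
\emph{Step 1: $u$, $A$, $\Delta$ and $V$.}
Since $\re P>0$ for $y<y_0$, the modulus $|p|$ increases there. So $u(y_0)\ne0$, and the other conditions hold at $y_0$ in non-strict form. Since $\eps\beta\le1$, identities \eqref{A} and \eqref{D} give $\dot A\ge(c-K)A$ and $\dot\Delta\ge(\beta-K)\Delta$. Hence $A$ and $\Delta$ are positive at $y_0$.

Next, $\dot K\ge0$, and $v/Z\to0$ at $-\infty$. Therefore
\[
|v/Z|\le\int_{-\infty}^y\dot K|p|\le K|p|\qquad(y\le y_0).
\]
That is, $|V|\le\beta$. In particular $\re Y\ge0$, and $\eta=0$ wherever $K=0$.

\smallskip
\emph{Step 2: an auxiliary inequality.}
We claim that
\begin{equation}\label{aux}
\re X(y_0)=0\quad\Longrightarrow\quad\re(XY^*)\ge-\eps\re Y\ \text{ at }y_0 .
\end{equation}
Define $F=\re(w\eta^*)$ and $G=F+\eps mE/2$, where
\[
E=K|p|^2-\frac{|Kp-\eta|^2}K=2\re(p\eta^*)-\frac{|\eta|^2}K ,
\]
and $E=0$ where $K=0$. By Step 1, $0\le E\le K|p|^2$ and $E\le2\re(p\eta^*)$. We have
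\[
w\eta^*=|u|^2XY^*/Z,\qquad m\re(p\eta^*)=|u|^2\re Y/Z .
\]
So it suffices to prove $G(y_0)\ge0$.

Where $K>0$, the equation for $v/Z=Kp-\eta$ gives
\begin{equation}\label{E}
\dot E=2K\re(\dot pp^*)+\dot K\frac{|\eta|^2}{K^2}+2\eps\gamma\frac{|Kp-\eta|^2}K\ \ge\ 2K\re(\dot pp^*).
\end{equation}
From $\dot w=mp-\eps Z(Kp-\eta)$ and \eqref{good},
\[
\dot F=m\re(p\eta^*)+K\re(w\dot p^*)+\eps\re\big[(\lambda^*w-Z\eta)(Kp-\eta)^*\big].
\]
Substitute $m\dot p=\lambda w+Z\eta$ and $\lambda^*w-Z\eta=2\gamma w-m\dot p$. This yields
\begin{equation}\label{F}
\begin{aligned}
\dot F={}&\beta F+m\re(p\eta^*)+\gamma K|w|^2/m\\
&+\eps\big[2\gamma K\re(wp^*)-\gamma F-\tau\im(w\eta^*)+Z|\eta|^2-Km\re(\dot pp^*)\big].
\end{aligned}
\end{equation}

Suppose $G(y_0)<0$. Let $J$ be the maximal interval with right endpoint $y_0$ on which $G<0$. On $J$ we have $F<0$, so $K>0$ and $\re(XY^*)<0$. As $\re X\ge0$ and $\re Y\ge0$, the numbers $\im X$ and $\im Y$ are nonzero and of opposite signs, and these signs are constant on $J$. At $y_0$ we have $-\tau\im X=\re(\lambda X)\ge0$. So either $\tau=0$, or $\im X<0<\im Y$ on $J$. In both cases $\tau\im(w\eta^*)\le0$ on $J$.

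Also $\re(wp^*)\ge0$. Thus the first four terms in the bracket in \eqref{F} are nonnegative, and the fifth is compensated by \eqref{E}. We obtain
\[
\dot G\ge\beta G+\tfrac12mE\,\big(1+\eps(c-2\beta)\big)\ge\beta G\qquad\text{on }J,
\]
using \eqref{H} if $\eps=1$. Hence $me^{-\int_0^yc}G$ is nondecreasing on $J$.

This function tends to $0$ at the left end of $J$. That is clear if the end is finite. If it is $-\infty$, we use $|mG|\le C|u|^2$, Lemma \ref{asy}(a), and $2\re\mu_+>c_+$. So $G(y_0)\ge0$, a contradiction, and \eqref{aux} is proved.

\smallskip
\emph{Step 3: $\re X>0$.}
If $\re X(y_0)=0$, then \eqref{X} and \eqref{aux} give
\[
\re\dot X=1-\eps\beta+\eps\re Y+\gamma|X|^2+\re(XY^*)\ge1-\eps\beta>0
\]
at $y_0$. This is impossible at a first zero.

\smallskip
\emph{Step 4: condition \eqref{bar} in case B.}
Write $X(y_0)=X_1-iX_2$ and suppose $X_1+X_2=r$. From $X_1\ge0$, $\gamma X_1+\tau X_2\ge0$ and $\gamma\le\tau/2$ we get $|X_2|\le r$. Hence $|X-1|^2\le1+r^2$. Also, since $\gamma\le\tau$ and $2X_1^2+2X_2^2\ge r^2$,
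\[
-\re\big((1+i)\lambda X^2\big)=\tau(2X_1^2-r^2)+\gamma(2X_2^2-r^2)\ge-\tau r^2\ge-b(1-r).
\]
By \eqref{X} and $|V|\le\beta$,
\[
(\re X-\im X)^{\textstyle\cdot}=\re\big((1+i)\dot X\big)\ge1-cr-b(1-r)-\beta\sqrt{2+2r^2}.
\]
The right side is a concave function of $r\in[0,1]$. It equals $\sqrt2(b-\beta)>0$ at $r=0$, and $1-c-2\beta\ge0$ at $r=1$. It is therefore positive for $r<1$, which is again impossible.

\smallskip
\emph{Step 5: $\re(\lambda X)>0$ and $\re P>0$.}
Suppose $\lambda X(y_0)=i\rho$ with $\rho$ real. Then $X=\rho(\tau+i\gamma)/|\lambda|^2$, so $\rho>0$ by Step 3. From $\Delta=|u|^2\rho(\rho+2\im Y)>0$ we get $\rho+\im Y>0$. By \eqref{X},
\[
\re(\lambda\dot X)=\re\big(\lambda(1-\eps V)\big)+\rho(\rho+\im Y).
\]
The first term equals $\gamma(1-\eps\re V)-\eps\tau\im Y$, and it is at least $\gamma-\eps\beta|\lambda|$. So it is nonnegative unless we are in case B with $\im Y>0$. In that case \eqref{bar} gives $\rho\ge r|\lambda|$, and
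\[
\re(\lambda\dot X)\ge\rho^2-(\tau-\rho)\im Y\ge r^2|\lambda|^2-\beta(1-r)|\lambda|=(b-\beta)(1-r)|\lambda|>0 .
\]
Thus $\re(\lambda\dot X)>0$ in every case, which is impossible. Hence $\re(\lambda X)>0$ at $y_0$, and $\re P=\re(\lambda X)+\re Y>0$ there as well.

All conditions hold at $y_0$, so there is no point of failure. The bound $|V|\le\beta$ on $\mathcal F$ now follows as in Step 1.
\end{proof}

\section{Stability analysis for monotone and spiked detonations}

We now prove Theorems \ref{all} and \ref{MR}. The last assertion of Theorem \ref{all} is contained in Lemma \ref{slope}. Suppose that $U\ne0$ solves \eqref{sys} and decays exponentially at both ends. Proposition \ref{inv} applies to $U$, and we derive a contradiction.

\head{Monotone profiles.}
Here $\mathcal F=\mathbb R$. By \eqref{D} and \eqref{cone}, $\dot\Delta\ge-K_-\Delta$. Since $\beta$ is bounded as $y\to+\infty$, we have
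\[
C|U(y)|^2\ge\Delta(y)\ge\Delta(0)e^{-K_-y}\qquad(y\ge0).
\]
Lemma \ref{asy}(b) gives $X\to-1/\nu_-$. This limit has negative real part, contrary to \eqref{cone}.

\head{Spiked profiles.}
The variables of Section 4 are singular at the spike. We therefore pair $U$ with an adjoint solution coming from the burned side. In this part we work in the variable $x$.

Let $I=h-\eps Z$. Then $I(x_-)\le0$, and $I(+\infty)>0$ by \eqref{RH} when $\eps=1$. Let $x_1$ be the first zero of $I$ in $[x_-,\infty)$; thus $x_1=x_-$ if $\eps=0$. For $x\le x_1$ we have $I\le0$, and so $\bar u\ge u_--\eps q$. By (I), $K$ is constant and $K_u=0$ on $(-\infty,x_1]$. Fix $x_0<x_-$, to be sent to $-\infty$ at the end.

\smallskip
\emph{Step 1: comparison functions.}
For $x<x_-$ we have $h<0$ and $c<\hat c<c_-\le0$. Let $N_0>0$ solve
\[
N_0'=-N_0(N_0+c),\qquad N_0(x_0)=-\hat c(x_0).
\]
On $x<x_-$ the function $-\hat c$ is a subsolution of this equation, because
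\[
(-\hat c)'=(\hat c-c)\,m/h=(\hat c-c)(Z/h-\hat c)\le(\hat c-c)(-\hat c).
\]
Hence $N_0+\hat c\ge0$ on $[x_0,x_-]$. Define $T=(m-N_0I)/(KZ)$. From \eqref{prof} and $I'=m-\eps KZ$,
\begin{equation}\label{T}
T'=1+\eps N_0-(K+c+N_0)T,\qquad T(x_1)=1/\beta(x_1).
\end{equation}
On $[x_0,x_-]$ we have $KZT=(1+\eps N_0)Z-(N_0+\hat c)h\ge Z$, so $T\ge1/K$. On $[x_-,x_1]$ we have $T\ge1/\beta$.

If $\eps=1$, then $K=\beta(x_-)\le2/5$, and we claim that
\begin{equation}\label{T2}
T\ge5/2,\qquad K+c\le1\qquad\text{on }[x_0,x_1].
\end{equation}
Only the second inequality on $[x_-,x_1]$ needs comment. There $0\le h\le Z$, and $-\hat c\le-c_-\le1$ by \eqref{H}. So $m\le2Z$, and $K\le2\beta\le1-c$.

\smallskip
\emph{Step 2: the adjoint solution.}
On $[x_0,x_1]$ solve
\[
\psi''=c\psi'+\lambda\psi,\qquad d'=\psi'+\eps\lambda\psi-(\eps\lambda+K)d,
\]
with $\psi=1$, $\psi'=\lambda/(1+N_0)$ and $d=0$ at $x_0$. Since $K_u=0$, differentiation using \eqref{sys} shows that
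\[
\Pi=\lambda\psi w+\psi'u-dv
\]
is constant on $[x_0,x_1]$.

Let $\Sigma$ be the sector $0\le\arg\le\arg\lambda$, and let $g=\exp(-\int_{x_0}^xc)$. Then
\[
(g\psi'\psi^*)'=g\big(|\psi'|^2+\lambda|\psi|^2\big).
\]
So $\psi$ and $\psi'$ never vanish, $\psi'/\psi\in\Sigma$, and $\re(\psi'/\psi)>0$ for $x>x_0$. In particular $|\psi|$ increases. The ratios $N=\lambda\psi/\psi'\in\Sigma$ and $\Phi=d/\psi'$ satisfy
\[
N'=\lambda-N(N+c),\qquad\Phi'=1+\eps N-(\eps\lambda+K+c+N)\Phi .
\]
Since $(\re N)'\ge-\re N\,(\re N+c)$, comparison gives $\re N\ge N_0$.

\smallskip
\emph{Step 3: the bound $|\Phi|\le T$.}
If $\eps=0$, then $|\Phi|'\le1-(K+c+N_0)|\Phi|$ and $\Phi(x_0)=0$. The bound follows from \eqref{T}.

Let $\eps=1$. The function $\chi=\psi-d$ satisfies $\chi'=K\psi-(\lambda+K)\chi$ and $\chi(x_0)=\psi(x_0)$. As $|\psi|$ increases, $|\chi|\le|\psi|$, and therefore $\re(d/\psi)\ge0$. But $d/\psi=\Phi\,\psi'/\psi$, and $\re(\psi'/\psi)>0$ for $x>x_0$. It follows that $\Phi$ is never a negative real number. Define
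\[
R=\begin{cases}\max(2,|\Phi|),&\im\Phi\le0,\\ \max(2,1+|\Phi-1|),&\im\Phi\ge0 .\end{cases}
\]
The two formulas agree for $\Phi\ge0$. So $R$ is a continuous function of $x$, it is $C^1$ where $R>2$, and $R\ge|\Phi|$.

Suppose that $R>2$ at some point. If $\im\Phi\le0$ there, then $\im N\ge0$ gives
\[
R'\le1+\re N-(K+c+\re N)R .
\]
If $\im\Phi>0$, we use
\[
(\Phi-1)'=1-c-K-\lambda-(\lambda+K+c+N)(\Phi-1).
\]
By \eqref{T2} and $\tau\ge0$, it gives
\[
R'\le1-c-K+\gamma-(\gamma+K+c+\re N)(R-1).
\]
Since $R>2$ and $\re N\ge N_0$, in both cases
\[
R'\le1+N_0-(K+c+N_0)R .
\]
Now $R(x_0)=2$ and $T>2$. Comparison with \eqref{T} yields $|\Phi|\le R\le T$.

\smallskip
\emph{Step 4: conclusion.}
At $x_1\in\mathcal F$, Proposition \ref{inv} gives $\re X>0$ and $\re(\lambda X)>0$. Hence there is $\delta>0$, independent of $x_0$, such that $\re(NX)\ge\delta|N|$ for all $N\in\Sigma$. Also $|\Phi V|\le T\beta=1$ at $x_1$. Therefore
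\[
|\Pi|=\frac{|\lambda\psi u|}{|N|}\,\big|NX+1-\Phi V\big|\ge\delta|\lambda|\,|u(x_1)|>0 .
\]
Evaluating instead at $x_0$ gives $|\Pi|\le|\lambda|\big(|w(x_0)|+|u(x_0)|\big)$, which tends to $0$ as $x_0\to-\infty$. This contradiction proves Theorems \ref{all} and \ref{MR}.\qed

\section{Stability analysis for weak detonations}

Let $\eps=1$, and return to the variable $y$. For weak detonations, identities \eqref{A} and \eqref{D} can be combined so that neither \eqref{H} nor the cone is needed. Put
\[
\ell=h-Z,\qquad\omega=Z^{-1}e^{-\int_0^yc},\qquad Q=\omega\big(\ell A+\tfrac12m\Delta\big).
\]

\begin{proposition}\label{id}
Along a monotone profile, every solution of \eqref{sys} satisfies
\begin{equation}\label{Q}
\omega^{-1}\dot Q=\gamma\big(\ell|\Psi|^2+m|\zeta|^2\big)+|\lambda|^2\Big(\ell|u|^2+Kh\re(uw^*)+\tfrac12K(m+Z)|w|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\dot\omega=(K-c)\omega$, $\dot\ell=(\beta-1)m$ and $\dot m=(c-\beta)m$. When we insert \eqref{A} and \eqref{D}, all multiples of $A$ and $\Delta$ cancel. The remaining terms give \eqref{Q}, since $\beta m=KZ$ and $\ell+Z=h$.
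\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $\hat a=1-\hat c$ and $\kappa=m/h$. By \eqref{prof},
\[
\ell=(\hat a-\kappa)h,\qquad m+Z=(2\kappa+\hat c)h .
\]
By convexity, $\hat a$ is at least the quantity in \eqref{RH}. So \eqref{W} and Lemma \ref{wprof} give
\[
0<\kappa\le M\le\tfrac23\hat a .
\]
In particular $\ell>0$. The right side of \eqref{Q} is then nonnegative provided that
\begin{equation}\label{disc}
K\le2(\hat a-\kappa)(2\kappa+\hat c).
\end{equation}

Put $\theta=\hat a-\kappa\ge\hat a/3$, and suppose first that $\theta\ge1/2$. The right side of \eqref{disc} is then at least $\kappa+\hat c=Z/h$. If $\varphi$ is nondecreasing, $Z/h\ge K$ by Lemma \ref{wprof}. If instead $M\le c_-$, then $Z/h\ge\hat c\ge c_-\ge K$.

Suppose next that $\hat a/3\le\theta\le1/2$. The right side of \eqref{disc} equals $2\theta(1+\hat a-2\theta)$, which is concave in $\theta$. At the two endpoints it takes the values $\frac23\hat a(1+\hat a/3)$ and $\hat a$. It is therefore at least $\frac23\hat a\ge K$. This proves \eqref{disc}, so $Q$ is nondecreasing.

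Now suppose that $U\ne0$ decays exponentially at both ends. By \eqref{cone}, which holds near $y=-\infty$ for any $\varphi$, we have $Q>0$ there. As $y\to+\infty$, the functions $\omega\ell$, $\omega m$ and $\beta$ stay bounded, by Lemmas \ref{shape} and \ref{wprof} and because $c\ge0$. Hence $Q\to0$, which is impossible for a positive nondecreasing function.
\end{proof}

\section{Necessity of a bound on the reaction rate}

The example below only serves to calibrate \eqref{W}. It transfers to our setting the pulsating instability known for stepwise kinetics \cite{BGKS,BLZ}.

\begin{proposition}
Let $0<a<1$. There are spectrally unstable weak detonations of \eqref{majda} with $\varphi$ nondecreasing, $M=8$, and $1-q/(u_--u_+)$ arbitrarily close to $a$. Hence Theorem \ref{weak} is false if $2/3$ is replaced by a number larger than $8$.
\end{proposition}

\begin{proof}
Take $s=1$, $k=8$, $u_i=0$, $u_-=1$, and put $c_0=1-a$. For small $\delta>0$, let $f(u)=au+\delta u^2$ on a large fixed interval, extended so as to be increasing and strictly convex. Let $\varphi$ be smooth and nondecreasing, equal to $0$ for $u\le0$ and to $1$ for $u\ge\delta$. Below, $o(1)$ refers to $\delta\to0$.

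Follow the branch $Z>0$ of the unstable manifold of $(h,Z)=(0,0)$ for \eqref{prof}. While $\bar u\ge\delta$, it is close to the line $Z=(8+c_0)h$, on which $m=8h$. It crosses the layer $0\le\bar u\le\delta$ in a distance $O(\delta)$, with $m=8+o(1)$ and $Z=8+c_0+o(1)$. After that $Z$ is constant, and we call its value $q$. Then $\bar u$ converges to some $u_+=-8/c_0+o(1)$. We obtain a weak detonation with $c=c_0+O(\delta)$ uniformly. By \eqref{RH}, $1-q/(u_--u_+)=a+o(1)$.

Let $\re\lambda>0$, and let $\mu,\nu$ be defined as in Section 4 with $c_0$ in place of $c_\pm$. On either side of the layer, the coefficients of \eqref{sys} are within $O(\delta)$ of a constant hyperbolic matrix. By roughness of exponential dichotomies \cite{Co}, the decaying subspaces on the two half-lines are analytic in $\lambda$ and converge locally uniformly to those of the constant systems.

The solution decaying on the unburned side thus enters the layer with $(u,w,\zeta)=(1,1/\mu,0)+o(1)$. By \eqref{good} and $\dot w=(1-\beta)u+\zeta$, the system for $(u,w,\zeta)$ has bounded coefficients in the layer. So the solution leaves the layer with
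\[
(u,w,v)=(1,1/\mu,8+c_0)+o(1).
\]
For the constant system on the burned side, the decaying subspace is the kernel of the left eigenvector for $\mu$:
\[
\nu w+u-\frac{1+\nu}{\lambda+8+\mu}\,v=0 .
\]
Hence the eigenvalues are the zeros of analytic functions that converge locally uniformly to
\[
\frac\nu\mu+1-\frac{(8+c_0)(1+\nu)}{\lambda+8+\mu}=\frac{2\nu\,\big(\mu^2-(4-a)\mu+4\big)}{\mu(\lambda+8+\mu)} .
\]
The quadratic factor has nonreal roots with $\re\mu=2-a/2>c_0/2$. They correspond to $\lambda=\mu^2-c_0\mu=3\mu-4$, so $\re\lambda=2-3a/2>0$. By Hurwitz's theorem, the wave has a pair of nonreal unstable eigenvalues for small $\delta$. Taking $a$ close to $1$ gives the last assertion.
\end{proof}

\end{document}
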